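\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Dir}{\mathbf{D}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Branching Laws for $Spin(n,1)$]{Branching Laws for the Unitary Representations of $Spin(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

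\subjclass{Primary 22E46; Secondary 22E41, 11F75}

\begin{abstract}
We decompose the restriction of every irreducible unitary representation of $Spin(n,1)$ to the symmetric subgroup $Spin(m,1)\times Spin(n-m)$. For the complementary series, the representation of $M$ and the continuous parameter are arbitrary, and we find all the discrete components, the continuous spectrum and the multiplicities.

We do the same for the unitary cohomological representations with arbitrary coefficients, and for the discrete series and their limits. The proofs use Sobolev trace theory, the Bernstein--Gelfand--Gelfand complex, and an index computation in one variable.
\end{abstract}

\maketitle

\section{Introduction}

Selberg's $3/16$ theorem, and its extension by Clozel \cite{Clo}, say that the trivial representation is isolated in the automorphic dual. Bergeron conjectured a similar isolation for cohomological representations of $SO(n,1)$; see \cite{Be-Cl} for the results obtained from Arthur's classification. One approach to such questions is the theorem of Burger and Sarnak \cite{Bu-Sa}, by which the automorphic dual is stable under restriction to rational semisimple subgroups. To use it, one must know what the restriction of a non-tempered representation contains.

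Speh and Venkataramana \cite{Sp-Ve} proved that a complementary series representation of $SO(n,1)$ induced from an exterior power $\wedge^i$ contains discretely a complementary series representation of $SO(n-1,1)$, if the parameter is large enough. They deduced a similar statement for cohomological representations. More discrete components in the spherical case were constructed in \cite{Ko-Sp}, \cite{Sp-Zh}; see also \cite{Zha}.

Full decompositions have since been found for two families. M\"ollers and Oshima \cite{Mo-Os} treated the unitary subquotients of the {\it spherical} principal series, for all the subgroups $O(m,1)\times O(n-m)$. Weiske \cite{Wei} treated the unitary subquotients of the principal series induced from $\wedge^i$, for the subgroup $O(n-1,1)$. For arbitrary unitary representations, the restriction to a parabolic subgroup was found by Liu, Oshima and Yu \cite{LOY}. The continuous spectrum of restrictions of discrete series is studied in \cite{HHO}.

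In this paper we determine the restriction of {\bf every} irreducible unitary representation to {\bf each} of these symmetric subgroups. We determine it up to unitary equivalence. The papers \cite{Mo-Os} and \cite{Wei} also give explicit Plancherel formulae for their families, which we do not attempt.\\

We now fix notation. Let $n\geq 3$, $G=Spin(n,1)$ and $K=Spin(n)$. Let $P=MAN$ be a minimal parabolic subgroup, so that $M=Spin(n-1)$ and $X=G/P=S^{n-1}$. Put $\rho=\frac{n-1}{2}$ and $r=[\rho]$, and let $\alpha$ be the positive root of $A$. For a finite dimensional $M$-module $V$ set
\[I(V,s)=\Ind_P^G(V\otimes \alpha^{-s})\]
(normalised smooth induction); thus $I(\C,\rho)=C^\infty(X)$. When $I(V,s)$ is unitarisable, $\pi(V,s)$ denotes its completion. Let $V_\sigma$ have highest weight $\sigma=(\sigma_1,\dots,\sigma_r)$, and let $\ell(\sigma)$ be the number of non-zero entries of $\sigma$. The {\bf complementary series} consists of the irreducible representations $\pi(V_\sigma,s)$ with
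\[0<s<\rho-\ell(\sigma).\]

Let $2\leq m\leq n-1$ and $d=n-m$. Let $H\subset G$ be the connected subgroup with Lie algebra $\mathfrak{so}(m,1)\oplus\mathfrak{so}(d)$. It is a quotient of $Spin(m,1)\times Spin(d)$, and equals $Spin(n-1,1)$ if $d=1$. We take $A\subset H$. A prime denotes the corresponding object for $H$: we have $K'=K\cap H$, $M'=M\cap H$, $\rho'=\frac{m-1}{2}$, $I'(\cdot,s)$, $\pi'(\cdot,s)$, and so on. Let $\cP_j$ be the $M'$-module of homogeneous polynomials of degree $j$ on $\R^d$.

View $X$ as the unit sphere of $\R^m\oplus\R^d$. Let $\widetilde V$ be the $K'$-module of sections of the bundle $K\times_MV$ over the unit sphere $S^{d-1}$ of $\R^d$. Write $[\varpi:E]=\dim\Hom_{K'}(\varpi,E)$, and put
\[\Cont(V)=\int_{t>0}^{\oplus}\pi'(\widetilde V|_{M'},it)\,dt,\qquad
\Disc(V)=\bigoplus_{\varpi}\,[\varpi:\widetilde V]\,\varpi .\]
Here $\varpi$ runs over the discrete series of $H$, which is empty if $m$ is odd. All multiplicities are finite and additive in $V$, so both expressions make sense for virtual modules. It is well known (see \S\ref{orbit}) that the unitary principal series restricts as
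\begin{equation}\label{mackey}
\pi(V,it)|_H\simeq \Cont(V)\oplus\Disc(V).
\end{equation}
Our first theorem describes what is added along the complementary series.

\begin{theorem}\label{mainth}
For every $\sigma$ and every $0<s<\rho-\ell(\sigma)$,
\[\pi(V_\sigma,s)|_H\simeq \Cont(V_\sigma)\oplus\Disc(V_\sigma)\oplus
\bigoplus_{0\leq j<s-\frac d2}\pi'\big(V_\sigma\otimes\cP_j,\ s-\tfrac d2-j\big).\]
The last term is a finite sum of complementary series representations of $H$.
\end{theorem}

\begin{remark}
For $H=Spin(n-1,1)$ the theorem reads
\[\pi(V_\sigma,s)|_H\simeq\bigoplus_{\mu}\Big(2\int_{t>0}^\oplus\pi'(V_\mu,it)\,dt\ \oplus\bigoplus_{0\leq j<s-\frac12}\pi'(V_\mu,s-\tfrac12-j)\Big),\]
where $\sigma_1\geq\mu_1\geq\sigma_2\geq\mu_2\geq\cdots$. The main theorem of \cite{Sp-Ve} exhibits the summand $j=0$, $V_\mu=\wedge^i$, in the case $V_\sigma=\wedge^i$; the parameter used there is $u=s/\rho$.
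\end{remark}

We turn to the cohomological representations. Let $F$ be an irreducible finite dimensional $G$-module of highest weight $(\lambda_0,\dots,\lambda_r)$. For $0\leq i<\rho$ let $V_i$ be the $M$-module of highest weight
\[(\lambda_0+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\dots,\lambda_r),\qquad\text{and put}\quad s_i=\rho-i+\lambda_i .\]
For $1\leq k\leq n/2$ let $\Pi_k(F)$ be the quotient of $I(V_{k-1},s_{k-1})$ by its unique irreducible submodule. We consider two cases, in both of which $\Pi_k(F)$ has a unitary completion $\widehat\Pi_k(F)$.
\begin{enumerate}
\item[(a)] $k<\rho$ and $\lambda_k=\dots=\lambda_r=0$. Then $\widehat\Pi_k(F)$ is irreducible and non-tempered, and lies at the end of a complementary series. For trivial $F$ it is the representation $A_k(n)$ of \cite{Sp-Ve}.
\item[(b)] $k=n/2$ and $F$ is arbitrary. Then $\widehat\Pi_k(F)$ is the sum of the two discrete series representations with the infinitesimal character of $F$.
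\end{enumerate}
If $F|_H=\bigoplus F'\boxtimes\tau$, we put $\Pi_k'(F)=\bigoplus\Pi_k'(F')\boxtimes\tau$ for $k\leq m/2$. Define virtual modules, for $M$ and $M'$ respectively, by
\[U=\sum_{i=0}^{k-1}(-1)^{k-1-i}V_i,\qquad
B_j=\sum_{i=0}^{k-1}(-1)^{k-1-i}V_i\otimes\cP_{j+k-i+\lambda_i}.\]

\begin{theorem}\label{cohomological}
In cases {\rm (a)} and {\rm (b)},
\[\widehat\Pi_k(F)|_H\simeq \Cont(U)\oplus\bigoplus_{0\leq j<\rho'-k}\pi'(B_j,\rho'-k-j)\ \oplus\ \cE,\]
where
\[\cE=\begin{cases}
\widehat\Pi'_k(F)&\text{if }k\leq m/2,\\
\Disc(U)+(-1)^{k-m/2}\,\widehat\Pi'_{m/2}(F)&\text{if $k>m/2$ and $m$ is even},\\
0&\text{if $k>m/2$ and $m$ is odd}.
\end{cases}\]
The three terms have non-negative multiplicities, and the middle one is a finite sum of complementary series representations.
\end{theorem}

\begin{remark}
For $H=Spin(n-1,1)$ the alternating sums telescope, by the interlacing rule. In case (a) one gets
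\[\bigoplus_{\mu}\Big(2\int_{t>0}^\oplus\pi'(V_\mu,it)\,dt\ \oplus\bigoplus_{0\leq j<\rho'-k}\pi'(V_\mu,\rho'-k-j)\Big)\oplus\bigoplus_{F'\subset F}\widehat\Pi_k'(F'),\]
where $\lambda_0+1\geq\mu_1\geq\lambda_1+1\geq\dots\geq\mu_{k-1}\geq\lambda_{k-1}+1$ and the other entries of $\mu$ are zero.
\end{remark}

It remains to separate the two members of a pair of discrete series, or of limits of discrete series. Let $n=2p$, and let $\Lambda=(\Lambda_1>\dots>\Lambda_p\geq0)$ have all its entries in $\Z$ or all in $\frac12+\Z$. Let $W$ be the $K$-module of highest weight $\Lambda-(p-1,\dots,1,0)$, and let $\Delta^\pm$ be the half-spin modules, of highest weights $(\frac12,\dots,\frac12,\pm\frac12)$. Let $\pi^+$ be the discrete series representation (a limit, if $\Lambda_p=0$) with infinitesimal character $\Lambda$ whose lowest $K$-type is the Cartan product of $W$ and $\Delta^+$. Let $\pi^-=(\pi^+)^w$ be its conjugate by a reflection $w$ of $\R^d$.

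The restriction of $\pi^+\oplus\pi^-$ is given by Theorem \ref{cohomological} if $\Lambda_p>0$. It is given by (\ref{mackey}) if $\Lambda_p=0$, since then $\pi^+\oplus\pi^-=\pi(V_\sigma,0)$ with $\sigma+\rho_M=(\Lambda_1,\dots,\Lambda_{p-1})$. Let $\cM$ be the $K'$-module of polynomial maps $\R^d\ra\Delta^+$ killed by the Euclidean Dirac operator of $\R^d$.

\begin{theorem}\label{discrete}
If $m$ is odd, then $\pi^+|_H\simeq\pi^-|_H$. If $m$ is even, then $\pi^+|_H$ and $\pi^-|_H$ have equivalent continuous parts, and the multiplicities $a^\pm(\varpi)$ of a discrete series representation $\varpi$ of $H$ in $\pi^\pm$ satisfy
\[a^+(\varpi)-a^-(\varpi)=[\varpi:W\otimes\cM]-[\varpi^w:W\otimes\cM].\]
\end{theorem}

By the classification of the unitary dual (\cite{Hir}, \cite{Thi}), a non-trivial irreducible unitary representation of $G$ is a unitary principal series, a complementary series, a representation $\widehat\Pi_k(F)$ as in (a), or one of the $\pi^\pm$. Hence (\ref{mackey}) and Theorems \ref{mainth}--\ref{discrete} give the branching law {\it for the whole unitary dual}. The symmetric subgroups with $m=0$ and $m=1$ are $K$ and $MA$; for these the answer is classical, or follows from \cite{LOY}.

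There is also a global consequence. Suppose that $Spin(m,1)\subset Spin(n,1)$ arises, up to compact factors, from an inclusion of semisimple $\Q$-groups. If $\pi(V_\sigma,s)$ lies in the automorphic dual, then by \cite{Bu-Sa} so does $\pi'(V_\mu,s-\frac d2-j)$, for all $0\leq j<s-\frac d2$ and all $Spin(m-1)$-types $V_\mu\subset V_\sigma$. No condition on $\sigma$ is needed.\\

The proofs proceed as follows.

(1) A complementary series representation is a Sobolev space on $X$. The closure of the sections supported away from the closed $H$-orbit is equivalent to $L^2$ of the open set, by polar decomposition. The quotient is a space of jets along the closed orbit. For the spherical complementary series, this way of separating the spectrum is due to Neretin \cite{Ner}; see also \cite{Ne-Ol}. We observe that it works for every $\sigma$.

(2) The representation $\widehat\Pi_k(F)$ is only a subquotient of a Sobolev space. We apply the construction of (1) to the whole Bernstein--Gelfand--Gelfand complex of $F$. The jets are then controlled by Kostant's theorem and by unitarity, and the $L^2$ part by relative Lie algebra cohomology.

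(3) We realise $\pi^+$ in the kernel of a Dirac operator on $G/K$. On the $\varpi$-isotypic part this is an ordinary differential operator, whose index we compute.

\section{Preliminaries}

\subsection{The open set}\label{orbit}
The closed orbit of $H$ in $X$ is $Y=S^{m-1}$, of codimension $d$. Its complement is $\Omega=H\times_{K'}S^{d-1}$. If $d\geq2$, then $\Omega=H/L$, where $L$ is the image of $Spin(m)\times Spin(d-1)$. If $d=1$, then $\Omega$ consists of two copies of $H/K'$.

The stabilisers in $\Omega$ are compact. So the restriction to $\Omega$ of the bundle defining $I(V,s)$ is, as an $H$-bundle, independent of $s$. Its space of $L^2$ sections is $L^2(\Omega,V)=\Ind_{K'}^H\widetilde V$. Harish-Chandra's Plancherel theorem and Frobenius reciprocity give
\begin{equation}\label{plancherel}
L^2(\Omega,V)\simeq\int^\oplus\varpi\otimes\Hom_H\big(\varpi^\infty,C^\infty(\Omega,V)\big)\,d\varpi\simeq\Cont(V)\oplus\Disc(V).
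\end{equation}
Since $Y$ has measure zero, this proves (\ref{mackey}).

\subsection{The Bernstein--Gelfand--Gelfand complex}
We recall the known facts that we need. For (B1) and (B2) see \cite{CSS}, \cite{Ca-Di}; for (B3) see \cite{Col} or \cite[Chapter VI]{Bo-Wa}. For each $F$ there is a complex of $G$-modules
\[0\ra F\ra E_0\xrightarrow{D_0}E_1\xrightarrow{D_1}\cdots\ra E_{n-1}\ra0\]
with the following properties.

(B1) For $i\neq\rho$, $E_i=I(V_i,s_i)$ with $V_i$ irreducible. For $i<\rho$ the data are those of the Introduction, and $s_i>0$. For $i>\rho$, $s_i=-s_{n-1-i}$. If $n$ is even, then $V_{n/2}=V_{n/2-1}$. If $n$ is odd, then $E_\rho$ is the sum of two principal series, with parameters $\pm\lambda_r$.

(B2) The $D_i$ are differential operators. On the big cell $\overline N=\R^{n-1}$ they have constant coefficients and are homogeneous, of degree equal to the difference of the parameters. The complex $E_\bullet$ is chain homotopy equivalent, through $G$-invariant differential operators, to the de Rham complex of $X$ with coefficients in $F$. In particular it is locally a resolution of $F$, and it is exact on $X$ in degrees $<n-1$.

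(B3) Put $\Pi_0(F)=F$. For $i<\rho$, the unique irreducible submodule of $E_i$ is $\ker D_i\simeq\Pi_i(F)$. The quotient $\Pi_{i+1}(F)$ is irreducible, unless $i+1=n/2$, when it is the sum of two discrete series representations. Modules $\Pi_i(F)$ with different $(i,F)$ have no common constituent.

These facts also hold for $Spin(m,1)$, $m\geq2$. We put $E_i'(F)=\bigoplus E_i'(F')\boxtimes\tau$.

\subsection{Three lemmas}
Let $\cH^s(V)$ be the completion of $I(V,s)$, $s\in\R$, for the Sobolev norm of order $s$ on $X$. The group $G$ acts on it by bounded operators.

\begin{lemma}\label{norm}
Suppose that a subquotient of the $(\mathfrak g,K)$-module of $I(V_\sigma,s)$, $s\in\R$, has an invariant inner product. Then its unitary completion is the corresponding subquotient of $\cH^s(V_\sigma)$, with an equivalent norm.
\end{lemma}

\begin{proof}
The $K$-types $\kappa$ of $I(V_\sigma,s)$ have multiplicity one and satisfy $\kappa_1\geq\sigma_1\geq\kappa_2\geq\cdots$. Hence they lie on finitely many rays $\kappa+\Z_{\geq0}e_1$. On a $K$-type of the subquotient, the invariant inner product is a positive multiple $c_\kappa$ of the $L^2$ product.

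We use the spectrum generating relation of \cite{BOO}: an element $Z$ of the non-compact part of $\mathfrak g$ acts by $\frac12[C,\phi_Z]-s\phi_Z$. Here $C$ is the Casimir operator of $K$, and $\phi_Z$ is multiplication by the linear function on $X$ corresponding to $Z$. Let $\kappa'=\kappa+e_1$. The eigenvalues of $C$ on $\kappa'$ and $\kappa$ differ by $2(\kappa_1+\rho)$. So the component $\kappa\ra\kappa'$ of $Z$ is $\kappa_1+\rho-s$ times that of $\phi_Z$, and the component $\kappa'\ra\kappa$ is $-(\kappa_1+\rho+s)$ times that of $\phi_Z$. These components of $\phi_Z$ do not vanish for all $Z$, because the product of a highest weight linear function with a highest weight vector of $\kappa$ is a non-zero highest weight vector of $\kappa'$.

Thus each ray lies eventually inside, or eventually outside, the subquotient. In the first case invariance gives
\[(\kappa_1+\rho-s)\,c_{\kappa'}=(\kappa_1+\rho+s)\,c_\kappa .\]
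By Stirling's formula $c_\kappa\asymp(1+\kappa_1)^{2s}$, which is the Sobolev weight.
\end{proof}

\begin{lemma}\label{polar}
Let two unitary representations of $H$ be embedded, continuously and equivariantly, in the space of distribution sections of an $H$-bundle on $\Omega$. If their intersection is dense in each, then they are unitarily equivalent.
\end{lemma}

\begin{proof}
The identity map of the intersection is a closed, densely defined operator from the first space to the second. It is injective, has dense range and commutes with $H$. The unitary factor in its polar decomposition is an equivalence.
\end{proof}

Let $\cH^s_\circ(V)$ be the closure of $C_c^\infty(\Omega,V)$ in $\cH^s(V)$. Let $J(V,s)$ be the quotient of $I(V,s)$ by the sections all of whose derivatives of order $<s-\frac d2$ vanish on $Y$. The order of vanishing along $Y$ gives a finite $H$-invariant filtration of $J(V,s)$, with graded pieces
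\begin{equation}\label{graded}
I'(V\otimes\cP_j,\ s-\tfrac d2-j),\qquad 0\leq j<s-\tfrac d2 .
\end{equation}
Indeed, the $j$-th piece is the space of sections on $Y$ of the given bundle tensored with the $j$-th symmetric power of the conormal bundle, and $\rho-\rho'=d/2$.

\begin{lemma}\label{trace}
The $H$-modules $\cH^s(V)/\cH_\circ^s(V)$ and $J(V,s)$ have the same $K'$-finite vectors.
\end{lemma}

\begin{proof}
By the trace theorem, the restriction to $Y$ of a derivative of order $<s-\frac d2$ is continuous on $\cH^s(V)$. So a smooth section in $\cH^s_\circ(V)$ is zero in $J(V,s)$.

Conversely, a continuous linear form on $\cH^s(V)$ which kills $\cH_\circ^s(V)$ is a distribution of Sobolev class $-s$ supported on $Y$. Localise it, and flatten $Y$. Its Fourier transform $u(\xi,\eta)$ is then a polynomial in the normal variable $\eta\in\R^d$, and
\[\iint|u(\xi,\eta)|^2(1+|\xi|^2+|\eta|^2)^{-s}\,d\xi\,d\eta<\infty .\]
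This forces the degree in $\eta$ to be $<s-\frac d2$. So the form kills every smooth section that is zero in $J(V,s)$, and by the Hahn--Banach theorem such a section lies in $\cH^s_\circ(V)$.

Thus $J(V,s)$ embeds densely in $\cH^s(V)/\cH^s_\circ(V)$. By (\ref{graded}) its $K'$-isotypic components are finite dimensional, so they are the full isotypic components of the quotient.
\end{proof}

\section{The Complementary Series}

\begin{proof}[Proof of Theorem \ref{mainth}]
Write $V=V_\sigma$. By Lemma \ref{norm}, $\pi(V,s)=\cH^s(V)$. The closed subspace $\cH_\circ^s(V)$ is $H$-invariant, so by unitarity
\[\pi(V,s)|_H\simeq\cH^s_\circ(V)\oplus\cH^s(V)/\cH_\circ^s(V).\]
Since $s>0$, the elements of $\cH^s(V)$ are functions, and are determined by their restrictions to $\Omega$. The space $C_c^\infty(\Omega,V)$ is dense both in $\cH^s_\circ(V)$ and in $L^2(\Omega,V)$. By Lemma \ref{polar} and (\ref{plancherel}), the first summand is $\Cont(V)\oplus\Disc(V)$.

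By Lemma \ref{trace}, the second summand is a unitary representation of finite length. It is therefore the direct sum of the constituents of the modules (\ref{graded}). If $V_\mu\boxtimes\tau$ occurs in $V\otimes\cP_j$, then $\ell(\mu)\leq\ell(\sigma)$ by the interlacing rule. Hence
\[0<s-\tfrac d2-j<\rho'-\ell(\mu),\]
and $I'(V_\mu\boxtimes\tau,s-\frac d2-j)$ is an irreducible complementary series representation.
\end{proof}

\section{The Cohomological Representations}

In this section we prove Theorem \ref{cohomological}. Put $\pi=\widehat\Pi_k(F)$, and for $0\leq i\leq k$ put $\cH_i=\cH^{s_i}(V_i)$ and $J^i=J(V_i,s_i)$. Apply Lemma \ref{norm} to $\Pi_k(F)$, first as a quotient of $E_{k-1}$ and then as a submodule of $E_k$. It shows that
\[\pi=\cH_{k-1}/\ker D_{k-1},\]
and that $D_{k-1}$ identifies $\pi$ with a closed subspace of $\cH_k$. Let $\pi_\circ$ be the closure of the image of $C_c^\infty(\Omega,V_{k-1})$ in $\pi$, and let $Q=\pi/\pi_\circ$. By unitarity,
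\[\pi|_H\simeq\pi_\circ\oplus Q .\]

\subsection{The complex of jets}
Since $D_i$ has order $s_i-s_{i+1}$, it induces a map $J^i\ra J^{i+1}$. Put $E_{-1}=J^{-1}=F$. The image of $E_{k-2}$ is dense in $\ker D_{k-1}\subset\cH_{k-1}$, by (B2). So Lemma \ref{trace} gives, on $K'$-finite vectors,
\begin{equation}\label{coker}
Q=\operatorname{coker}(J^{k-2}\ra J^{k-1}).
\end{equation}
In particular $Q$ has finite length. Being unitary, it is semisimple.

Let $(x,y)\in\R^{m-1}\times\R^d$ be coordinates on the big cell, so that $Y$ is given by $y=0$. The polynomial sections which depend only on $y$ form a complex $(C^\bullet,\partial)$ of $M'A$-modules. It is the direct sum of the subcomplexes
\[C_t^i=V_i\otimes\cP_{s_i-\frac d2-t}\qquad(t\in\R),\]
where $\cP_j=0$ unless $j\in\Z_{\geq0}$, and $C_t^i=0$ for $i<0$. Let $H^i_t$ be the cohomology of $C^\bullet_t$.

We index the filtration of $J^i$ by $t$. Then the $D_i$ preserve the filtrations, and the graded pieces are the $I'(C_t^i,t)$ with $t>0$. For a homogeneous polynomial section $q(y)$, we have $D_i(f(x)q(y))=f(x)(\partial q)(y)$ modulo terms of higher degree in $y$. Hence the graded differential is the map induced by $\partial$.

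\begin{lemma}\label{kostant}
$\bigoplus_{t\in\R}I'(H_t^i,t)\simeq E_i'(F)$, and the parameters $t$ on the two sides correspond.
\end{lemma}

\begin{proof}
By local exactness and homogeneity, the polynomial sections on the big cell form a resolution of $F$. The algebra $\overline{\mathfrak n}'$ acts on them by the derivatives in $x$. So they are $\overline{\mathfrak n}'$-acyclic, by the polynomial Poincar\'e lemma, and their invariants form the complex $C^\bullet$. Thus $\bigoplus_tH^i_t=H^i(\overline{\mathfrak n}',F)$ as $M'A$-modules. The same argument on $Y$ shows that $H^i(\overline{\mathfrak n}',F')$ is the module from which $E_i'(F')$ is induced; this is Kostant's theorem.
\end{proof}

\begin{proposition}\label{Q}
If $k>m/2$, then $Q=0$. If $k\leq m/2$, then
\[Q\simeq\widehat\Pi'_k(F)\oplus\bigoplus_{0\leq j<\rho'-k}\pi'(B_j,\rho'-k-j).\]
\end{proposition}

\begin{proof}
Put $Z_t=\partial C_t^{k-1}\subset C_t^k$. By (\ref{coker}), the $t$-th graded piece of $Q$ is a unitarisable, semisimple quotient of
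\begin{equation}\label{upper}
I'(C_t^{k-1}/\partial C_t^{k-2},t)\simeq I'(Z_t,t)\oplus I'(H_t^{k-1},t),\qquad t>0 .
\end{equation}

Suppose that $k>m/2$. Then $s_k-\frac d2\leq\rho'-k<0$, so $Z_t=0$ for $t>0$. Also $k-1\geq\rho'$. By Lemma \ref{kostant} and (B1), $H^{k-1}_t$ can be non-zero for some $t>0$ only if $k-1=\rho'$. In that case $m$ is odd, and the contributions come from modules $F'$ whose highest weight has non-zero last entry. Passing to the Hermitian dual changes the sign of this entry. So no unitary representation has the infinitesimal character of such an $F'$, and $Q=0$.

Suppose now that $k\leq m/2$, so that we are in case (a). We work in the Grothendieck group of $(\mathfrak h,K')$-modules of finite length, ordered by multiplicities. Put $\beta=\sum_{t>0}[I'(Z_t,t)]$. For $i\leq k-1$ all the parameters of $E'_i(F)$ are positive. By (B3), a semisimple quotient of $E'_{k-1}(F)$ is a quotient of $\Pi_k'(F)$. Hence (\ref{upper}) gives
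\begin{equation}\label{one}
[Q]-\beta\leq[\Pi'_k(F)].
\end{equation}

The class of the image of a filtered map is at least the class of the image of the associated graded map. Applying this to $J^{k-1}\ra J^k$, which factors through $Q$, we get
\begin{equation}\label{two}
[Q]-\beta\geq0 .
\end{equation}
If $k\geq2$, we apply it also to $J^{k-3}\ra J^{k-2}$, whose image is killed by $D_{k-2}$. With Lemma \ref{kostant}, this gives
\[[\im(J^{k-2}\ra J^{k-1})]\leq\sum_{t>0}[I'(\partial C_t^{k-2},t)]+[E'_{k-2}(F)].\]
This inequality holds trivially for $k=1$, with $E'_{-1}(F)=F$. On the other hand,
\[[J^{k-1}]=\sum_{t>0}[I'(\partial C_t^{k-2},t)]+[E'_{k-1}(F)]+\beta .\]
Subtracting, and putting $\Pi'_{-1}=0$, we obtain
\begin{equation}\label{three}
[Q]-\beta\geq[E'_{k-1}(F)]-[E'_{k-2}(F)]=[\Pi'_k(F)]-[\Pi'_{k-2}(F)].
\end{equation}
The modules $\Pi_k'(F)$ and $\Pi'_{k-2}(F)$ have no common constituent. So (\ref{one}), (\ref{two}) and (\ref{three}) imply $[Q]=\beta+[\Pi_k'(F)]$.

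It remains to compute $\beta$. Since $s_k=\rho-k$, we have $Z_t=0$ unless $t=\rho'-k-j$ with $j\in\Z_{\geq0}$. For $i<k$ the parameters of $E_i'(F)$ are at least $\rho'-i>t$. So $C_t^\bullet$ is exact in degrees $<k$, and
\[Z_t=\sum_{i<k}(-1)^{k-1-i}C_t^i=B_j .\]
Finally, if $V_\mu\boxtimes\tau$ occurs in $Z_t$, then $V_\mu$ occurs in $V_{k-1}$, whose highest weight has at most $k-1$ non-zero entries. Thus $t<\rho'-\ell(\mu)$. For $t>0$, therefore, $I'(Z_t,t)$ is a sum of irreducible complementary series representations.
\end{proof}

\subsection{The $L^2$ part}
Let $\cB$ be the closure of $D_{k-1}C_c^\infty(\Omega,V_{k-1})$ in $L^2(\Omega,V_k)$.

\begin{lemma}\label{pizero}
$\pi_\circ\simeq\cB$.
\end{lemma}

\begin{proof}
View $\pi$ as a subspace of $\cH_k$. By Lemma \ref{polar}, it is enough to show that no non-zero $u\in\pi$ is supported on $Y$. In case (a) this is clear, because $s_k>0$.

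In case (b), $V_k=V_{k-1}$ and $s_k=-s_{k-1}$, so the $L^2$ product puts $\cH_k$ and $\cH_{k-1}$ in duality. The $K$-types have multiplicity one, so $\pi$ and $\ker D_{k-1}$ have none in common. Hence $u$ annihilates $\ker D_{k-1}$. If $u$ is supported on $Y$, it also annihilates $C^\infty_c(\Omega,V_{k-1})$. It then defines a linear form on $Q$. But $k=n/2>m/2$, so $Q=0$ by Proposition \ref{Q}. Thus $u=0$.
\end{proof}

\begin{proposition}\label{B}
If $k>m/2$ and $m$ is even, then
\[\cB\simeq\Cont(U)+\Disc(U)+(-1)^{k-m/2}\,\widehat\Pi'_{m/2}(F).\]
Otherwise $\cB\simeq\Cont(U)$.
\end{proposition}

\begin{proof}
Let $\varpi=\varpi_1\boxtimes\tau_1$ be an irreducible tempered representation of $H$. The spaces $T^i=\Hom_H(\varpi^\infty,C^\infty(\Omega,V_i))$ have dimension $[\varpi:\widetilde V_i]$, and the $D_i$ make them into a complex. Let $h^i$ be the dimension of its $i$-th cohomology. Invariant differential operators act fibrewise in (\ref{plancherel}). So, for almost every $\varpi$, the multiplicity of $\varpi$ in $\cB$ is
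\[\operatorname{rank}(T^{k-1}\ra T^k)=\sum_{i<k}(-1)^{k-1-i}\big([\varpi:\widetilde V_i]-h^i\big).\]

By (B2), we may compute $h^i$ with the de Rham complex of $\Omega$ with coefficients in $F$. As $\Omega$ is the product of the hyperbolic $m$-space and $S^{d-1}$, the K\"unneth formula shows that the cohomology is
\[\bigoplus_{F'\boxtimes\tau\subset F}H^*\big(\mathfrak{so}(m,1),Spin(m);\varpi_1^*\otimes F'\big)\otimes\Hom(\tau_1,\tau)\otimes H^*(S^{d-1}).\]
The first factor vanishes unless $\varpi_1$ has the infinitesimal character of $F'$, by Wigner's lemma. This removes almost all of the principal series. If $\varpi_1$ is a discrete series representation with that infinitesimal character, the first factor is one dimensional and sits in degree $m/2$ \cite[II.5]{Bo-Wa}. The top class of $S^{d-1}$ then contributes in degree $\frac m2+d-1\geq\rho>k-1$, which does not enter the sum.

So the $h^i$ contribute only when $m$ is even and $m/2<k$, and they then contribute $(-1)^{k-m/2}\widehat\Pi'_{m/2}(F)$. The other terms give $\Cont(U)+\Disc(U)$.

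Finally, $\Disc(U)=0$ if $m$ is odd. It is also zero if $k\leq m/2$. Indeed, for $i<k$ the $Spin(m)$-types of $V_i$ then have at most $k-1<m/2$ non-zero entries, while those of a discrete series representation of $Spin(m,1)$ have $m/2$.
\end{proof}

Theorem \ref{cohomological} follows from Proposition \ref{Q}, Lemma \ref{pizero} and Proposition \ref{B}.

\section{The Discrete Series and their Limits}

We now prove Theorem \ref{discrete}. Every reflection of $\R^n$ interchanges $\pi^+$ and $\pi^-$. If $m$ is odd, then so is $d$, and $w$ acts on $H$ by an inner automorphism. This proves the first assertion.

Let $m$ and $d$ be even from now on. A reflection of $\R^m$ centralises $Spin(d)$, and fixes the class of each unitary principal series representation of $Spin(m,1)$. So the continuous parts of $\pi^\pm|_H$ agree.

Fix a discrete series representation $\varpi$ of $H$. Let $\Dir^\pm$ be the Dirac operators on $G/K$ with coefficients in $W$, acting on sections of $\Delta^\pm\otimes W$. We use the following facts from \cite{Par} and \cite{At-Sc}.
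\begin{enumerate}
\item[(D1)] $\Dir^\mp\Dir^\pm=-\mathrm{Cas}+|\Lambda|^2-|\rho_G|^2$, where $\mathrm{Cas}$ is the Casimir operator of $G$.
\item[(D2)] The $L^2$ kernel of $\Dir^-$ is zero. The $L^2$ kernel of $\Dir^+$ is $\pi^+$ if $\Lambda_p>0$, and is zero if $\Lambda_p=0$.
\end{enumerate}

\subsection{Separation of variables}
Let $X_0$ be a unit tangent vector to $G/K$ at the origin, normal to $H/K'$, and put $b_t=\exp tX_0$. We take $w$ to be the reflection in $X_0$; it centralises $L$. The points at distance $t>0$ from $H/K'$ form the orbit $Hb_tK/K\simeq H/L$, and the volume density is $\omega(t)=\cosh^mt\,\sinh^{d-1}t$.

Identify $\Delta^-$ with $\Delta^+$ by Clifford multiplication by $X_0$. An $H$-map $v\mapsto f_v$ from $\varpi^\infty$ to sections of $\Delta^\pm\otimes W$ over the complement of $H/K'$ has the form
\[f_v(hb_t)=\omega(t)^{-1/2}\,u(t)(h^{-1}v),\qquad u(t)\in\cV=\Hom_L(\varpi,\Delta^+\otimes W).\]
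The space $\cV$ is finite dimensional. By Schur orthogonality, $\|f_v\|^2$ is a constant multiple of $\|v\|^2\int_0^\infty|u(t)|^2dt$. The equation $\Dir^\pm f_v=0$ becomes
\[u'(t)=\mp\,\Theta(t)u(t),\tag{$\ast^\pm$}\]
where $\Theta(t)$ is the Hermitian matrix by which the Dirac operator of the hypersurface acts on $\cV$. The inner product of a solution of $(\ast^+)$ with a solution of $(\ast^-)$ is constant in $t$. This puts the two solution spaces in duality.

To see the form of $\Theta(t)$, complete $X_0$ to an orthonormal basis $X_0,X_1,\dots,X_{n-1}$ adapted to $H/K'$, and put $Y_i=[X_0,X_i]\in\mathfrak k$. For $i\geq1$, either $X_i$ or $Y_i$ lies in $\mathfrak h$. Accordingly we write
\[X_i=\frac{\Ad(b_t^{-1})X_i}{\cosh t}+\tanh t\;Y_i\qquad\text{or}\qquad X_i=-\frac{\Ad(b_t^{-1})Y_i}{\sinh t}+\coth t\;Y_i .\]
The first terms act through $\varpi$, and the second through $\Delta^\pm\otimes W$. So $\Theta(t)$ is a combination of constant matrices with coefficients $1/\cosh t$, $1/\sinh t$, $\tanh t$ and $\coth t$.

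\begin{lemma}\label{zero}
Let $R^\pm$ be the space of solutions of $(\ast^\pm)$ which are square integrable near $t=0$. These are the solutions for which the $f_v$ extend to smooth solutions on $G/K$. The spaces $R^+$ and $R^-$ are the annihilators of each other, and
\[\dim R^+=[\varpi:W\otimes\cM].\]
\end{lemma}

\begin{proof}
We have $\Theta(t)=\Theta_0/t+(\text{analytic})$. The equation $u'=-\Theta_0u/t$ is the radial form of the Euclidean Dirac equation in the normal space $\R^d$, for $K'$-maps from $\varpi$ to functions $\R^d\setminus\{0\}\ra\Delta^+\otimes W$. A homogeneous solution of the Euclidean equation is either a polynomial or has degree $\leq1-d$. Taking the factor $\omega^{1/2}$ into account, we see that the eigenvalues of $\Theta_0$ have absolute value at least $\frac{d-1}2\geq\frac12$. The negative ones correspond to the polynomials, and there are $[\varpi:W\otimes\cM]$ of them.

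By the theory of regular singular points \cite[Chapter 4]{Co-Le}, $\dim R^+$ and $\dim R^-$ are the numbers of negative and of positive eigenvalues of $\Theta_0$, and the elements of $R^\pm$ tend to $0$ as $t\ra0$. So $R^+$ and $R^-$ annihilate each other and have complementary dimensions.

For $u\in R^\pm$, the distribution $\Dir^\pm f_v$ is locally of Sobolev class $-1$ and is supported in codimension $d\geq2$. It vanishes, by the Fourier transform argument of Lemma \ref{trace}. By ellipticity, $f_v$ is smooth.
\end{proof}

\begin{lemma}\label{infinity}
As $t\ra\infty$, $\Theta(t)=\Theta_\infty+O(e^{-t})$. The number of positive, and the number of negative, eigenvalues of $\Theta_\infty$ depend only on $\varpi|_L$. If $\Lambda_p>0$, then $\Theta_\infty$ is invertible. If $\Lambda_p=0$, then $\dim\ker\Theta_\infty=a^+(\varpi)+a^-(\varpi)$.
\end{lemma}

\begin{proof}
By the formulae for the $X_i$, the limit $\Theta_\infty$ is composition with a Hermitian endomorphism $\theta$ of $\Delta^+\otimes W$. This endomorphism is independent of $\varpi$, and commutes with the centraliser of $X_0$ in $K$, which we identify with $M$. This proves the first two assertions.

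Consider sections invariant under the horospherical group generated by the $X_i-Y_i$. Writing $X_i=(X_i-Y_i)+Y_i$ and removing the factor $e^{-\rho t}$, we see that $\Dir^\pm$ acts on them by $\pm\partial_t+\theta$. On the $M$-type $\nu$, $\mathrm{Cas}$ acts by $\partial_t^2+|\nu+\rho_M|^2-|\rho_G|^2$. So (D1) gives
\[\theta^2=|\Lambda|^2-|\nu+\rho_M|^2\qquad\text{on the $M$-type }\nu .\]

By the interlacing rule, the $M$-types of $\Delta^+\otimes W$ satisfy $0<(\nu+\rho_M)_i\leq\Lambda_i$ for $i<p$. Equality holds for all $i$ for exactly one of them, $\nu=\sigma$, and it has multiplicity one. Thus $\ker\theta=0$ if $\Lambda_p>0$, and $\ker\theta=V_\sigma$ if $\Lambda_p=0$. In the second case $\pi^+\oplus\pi^-=\pi(V_\sigma,0)$, and (\ref{mackey}) gives $a^+(\varpi)+a^-(\varpi)=\dim\Hom_L(\varpi,V_\sigma)$.
\end{proof}

\subsection{The index}
Let $q^+$ and $q^-$ be the numbers of positive and of negative eigenvalues of $\Theta_\infty$. By Levinson's theorem \cite[Chapter 3]{Co-Le}, $(\ast^\pm)$ has a basis of solutions $e^{\mp ct}(v_c+o(1))$, where the $v_c$ form an eigenbasis of $\Theta_\infty$ with eigenvalues $c$. Let $T^\pm$ be the space of solutions bounded at infinity, and $T_0^\pm$ the space of those square integrable at infinity. Then $\dim T^\pm=\dim\cV-q^\mp$, and the annihilator of $T^\pm$ is $T_0^\mp$. Put
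\[b^\pm=\dim(R^\pm\cap T^\pm).\]

The space $R^\pm\cap T_0^\pm$ is the multiplicity space of $\varpi$ in the $L^2$ kernel of $\Dir^\pm$. By (D2), the annihilator $R^-\cap T_0^-$ of $R^++T^+$ is zero. Hence
\begin{equation}\label{index}
b^+=\dim R^++\dim T^+-\dim\cV=[\varpi:W\otimes\cM]-q^- .
\end{equation}

\begin{lemma}\label{equal}
$a^+(\varpi)=b^+$.
\end{lemma}

\begin{proof}
If $\Lambda_p>0$, then $T^+=T_0^+$, and the lemma follows from (D2).

Let $\Lambda_p=0$. Then $R^+\cap T_0^+=0$ too, so $b^-=\dim R^--q^+$. By Lemmas \ref{zero} and \ref{infinity},
\[b^++b^-=\dim\cV-q^+-q^-=a^+(\varpi)+a^-(\varpi).\]
It therefore suffices to prove that $a^\pm(\varpi)\leq b^\pm$.

Let $\mathrm{pr}:\pi^\pm\ra\Delta^\pm\otimes W$ be the projection on the lowest $K$-type. For $\xi\in\pi^\pm$ put $F_\xi(g)=\mathrm{pr}(g^{-1}\xi)$. The map $\xi\mapsto F_\xi$ is injective and $G$-equivariant. The Dirac operator acts on $\Hom_K(\pi^\pm,(\Delta^+\oplus\Delta^-)\otimes W)$ by a Hermitian matrix, since $\pi^\pm$ is unitary. Its square is zero by (D1). So $\Dir^\pm F_\xi=0$.

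Now $\pi^\pm\subset L^2(X,V_\sigma)$, and $|F_\xi|$ is dominated by a constant times the integral of $|\xi|$ against the square root of the Poisson kernel. By Young's inequality on $K$,
\[\int_K|F_\xi(kb_t)|^2dk\leq C\,\Xi(b_t)^2\|\xi\|^2\leq C'(1+t)^2e^{-2\rho t}\|\xi\|^2,\]
where $\Xi$ is Harish-Chandra's function. Hence, for every $\epsilon>0$, the function $|F_\xi(z)|^2e^{-\epsilon\,\mathrm{dist}(o,z)}$ is integrable on $G/K$, where $o$ is the origin.

For $\iota\in\Hom_H(\varpi,\pi^\pm)$, the map $v\mapsto F_{\iota v}$ corresponds to some $u\in R^\pm$, and $u$ determines $\iota$. Integrate over $hb_t$ with $h$ in a compact neighbourhood of the identity, and sum over a basis of the finitely many $K'$-types of $\varpi$ seen by $\cV$. We find $\int_1^\infty|u(t)|^2e^{-\epsilon t}dt<\infty$ for all $\epsilon>0$. So $u\in T^\pm$, and $a^\pm(\varpi)\leq b^\pm$.
\end{proof}

We can now finish the proof. We have $a^-(\varpi)=a^+(\varpi^w)$. Since $w$ centralises $L$, the number $q^-$ is the same for $\varpi$ and for $\varpi^w$, by Lemma \ref{infinity}. Applying (\ref{index}) and Lemma \ref{equal} to both and subtracting, we get
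\[a^+(\varpi)-a^-(\varpi)=[\varpi:W\otimes\cM]-[\varpi^w:W\otimes\cM].\]
This proves Theorem \ref{discrete}.

\end{document}
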